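\documentclass[11pt,a4paper]{amsart}
\usepackage[centering, margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs,mathtools}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newcommand{\af}{\mathfrak{a}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathscr{W}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SL}{SL}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

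\title[Optimal Berry--Esseen Inequalities on Hyperbolic Surfaces]{Optimal Berry--Esseen Inequalities on Hyperbolic Surfaces and the Rate of Convergence in Duke's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Berry--Esseen inequalities on finite area hyperbolic surfaces that involve only the Weyl sums with spectral parameter at most $T$. For the distance to Haar measure, we treat every $p$-Wasserstein distance with $1\le p<\infty$, with error term $O(1/T)$ and with the optimal power of the Weyl sums. For the $1$-Wasserstein distance between two arbitrary measures, the error term $O(1/T)$ is false, and we determine the correct one up to an absolute constant. As an application, we show that a recent zero-free half-plane for Dirichlet $L$-functions gives the exact rate $|D|^{-1/(2p)+o(1)}$ in Duke's theorems on Heegner points and closed geodesics for every $p\ge10$. The generalised Lindel\"of hypothesis gives this rate for every $p\ge2$, as well as the exact rate of mass equidistribution of Hecke--Maa\ss{} cusp forms.
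\end{abstract}

\maketitle

\section{Introduction}

\subsection{Wasserstein Distances and Smoothing Inequalities}

For $1\le p<\infty$, the $p$-Wasserstein distance between Borel probability measures $\nu_1,\nu_2$ on a Polish space $(X,\rho)$ is
\[\W_p(\nu_1,\nu_2)\coloneqq\inf_{\omega}\left(\int_{X\times X}\rho(z,w)^p\,d\omega(z,w)\right)^{1/p},\]
where $\omega$ runs over all couplings of $\nu_1$ and $\nu_2$. It is nondecreasing in $p$; we refer to \cite{Vil09} for its other basic properties. A Berry--Esseen inequality estimates this distance by the low frequencies of $\nu_1-\nu_2$. The model is the inequality of Bobkov and Ledoux \cite{BL21} and of Borda (see \cite{Bor21}) on the torus $(\R/\Z)^n$, which has the shape
\begin{equation}\label{eqn:torus}
\W_1(\nu_1,\nu_2)\le\frac{C_n}{T}+\Bigg(\sum_{0<\|m\|_\infty\le T}\frac{|\widehat{\nu_1}(m)-\widehat{\nu_2}(m)|^2}{|m|^2}\Bigg)^{1/2}.
\end{equation}
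Borda and Cuenin \cite{BC25} have given versions for $\W_p$, with a sharp cut-off on compact Lie groups and spheres, and with a Gaussian cut-off on general compact manifolds; see also \cite{BS20} for $p=2$.

Our setting is $X=\Gamma\backslash\Hb$, where $\Gamma\subset\SL_2(\R)$ is a lattice. We write $\rho$ for the hyperbolic distance on $X$, $\mu$ for the hyperbolic area, and $\nu\coloneqq\mu/\mu(X)$ for the probability Haar measure. Let $\BB$ be an orthonormal basis of nonconstant Laplacian eigenfunctions for the discrete spectrum of $L^2(X,\mu)$, residual forms included, with eigenvalues $\frac14+t_f^2$. Let $E_\af(z,s)$ be the Eisenstein series at a cusp $\af$, and let $\Ht(z)\coloneqq\max_{\af}\max_{\gamma\in\Gamma}\Im(\sigma_\af^{-1}\gamma z)$, where $\sigma_\af$ is a scaling matrix \cite{Iwa02}. If $X$ is compact, sums over cusps are empty and we put $\Ht\coloneqq1$.

\begin{definition}
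A finite signed measure $\sigma$ on $X$ is \emph{admissible} if $\int_X\Ht^{1/2}\,d|\sigma|<\infty$. Its \emph{spectral measure} is the measure $m_\sigma$ on $\R\cup i(0,\frac12]$ given by
\begin{multline*}
\int\psi\,dm_\sigma\coloneqq\psi\left(\tfrac i2\right)|\sigma(X)|^2+\mu(X)\sum_{f\in\BB}\psi(t_f)\left|\int_Xf\,d\sigma\right|^2\\
+\mu(X)\sum_\af\frac1{4\pi}\int_{-\infty}^\infty\psi(t)\left|\int_XE_\af\left(z,\tfrac12+it\right)d\sigma(z)\right|^2dt.
\end{multline*}
\end{definition}

Admissibility is exactly the condition for all of these Weyl sums to converge absolutely. Sufficiency follows from $E_\af(z,\frac12+it)\ll\Ht(z)^{1/2}$. For necessity, choose a bounded set of $t$ of positive measure on which the absolute integrals are bounded, integrate over it, and apply the Riemann--Lebesgue lemma to the constant term.

The first Berry--Esseen inequality on these surfaces is due to Humphries.

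\begin{theorem}[{Humphries \cite[Theorems 1.6 and 1.12]{Hum25}}]\label{thm:Humphries}
Suppose that the probability measures $\nu_1,\nu_2$ satisfy $\nu_j(\Ht>Y)\ll Y^{-1/2-\e}$ for some $\e>0$. Then for $T\ge1$, with an absolute implied constant,
\[\W_1(\nu_1,\nu_2)\ll\frac1T+\left(\int\frac{e^{-t^2/T^2}}{\frac14+t^2}\,dm_{\nu_1-\nu_2}(t)\right)^{1/2}.\]
\end{theorem}

Unlike \eqref{eqn:torus}, this bound involves the whole spectrum. The reason, pointed out in \cite[Remark 2.6]{Hum25}, is that the Selberg--Harish-Chandra transform of an integrable kernel is holomorphic in a strip, so it cannot have compact support. We determine when a sharp cut-off is nevertheless possible and what it costs.

\subsection{Berry--Esseen Inequalities with a Sharp Cut-Off}

For admissible probability measures $\nu_1,\nu_2$ and $T\ge1$, the counterpart of the sum in \eqref{eqn:torus} is
\[S_T(\nu_1,\nu_2)\coloneqq\left(\int_{|t|\le T}\frac{dm_{\nu_1-\nu_2}(t)}{\frac14+t^2}\right)^{1/2}.\]

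\subsubsection{The Distance to Haar Measure}

When $\nu_2=\nu$, the sharp cut-off costs nothing, and $\W_1$ can be replaced by stronger distances. Let $\lambda_\Gamma>0$ be the bottom of the spectrum of the Laplacian on functions of mean zero.

\begin{theorem}\label{thm:Haar}
There is an absolute constant $C$ such that for every lattice $\Gamma$, every admissible probability measure $\nu_1$, and every $T\ge1$,
\begin{equation}\label{eqn:Haar12}
\W_1(\nu_1,\nu)\le\frac CT+S_T(\nu_1,\nu),\qquad\W_2(\nu_1,\nu)\le\frac CT+2S_T(\nu_1,\nu).
\end{equation}
For $2<p<\infty$, with an implied constant depending only on $p$ and a lower bound for $\lambda_\Gamma$,
\begin{equation}\label{eqn:Haarp}
\W_p(\nu_1,\nu)\ll\frac1T+S_T(\nu_1,\nu)^{2/p}.
\end{equation}
The exponent $2/p$ cannot be increased on any noncompact $X$.
\end{theorem}

\subsubsection{The Distance Between Two Arbitrary Measures}

In general one more parameter enters. For an admissible probability measure $\alpha$, put
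\[\MM(\alpha)\coloneqq m_\alpha(\{|t|\le1\})^{1/2}.\]
Then $\MM(\nu)=1$ and $1\le\MM(\alpha)\ll_\Gamma\int_X\Ht^{1/2}\,d\alpha$. For $T,M\ge1$, define
\[\delta(T,M)\coloneqq\left(\log\left(1+\frac{e^{\pi T}}{\log(eM)}\right)\right)^{-1}.\]
With $L\coloneqq\frac1\pi\log\log(eM)$, this has order $1/(T-L)$ if $T\ge L+1$, and order $e^{\pi(L-T)}$ if $T\le L+1$.

\begin{theorem}\label{thm:general}
There is an absolute constant $C$ such that for every lattice $\Gamma$, all $T,M\ge1$, and all admissible probability measures $\nu_1,\nu_2$ with $\MM(\nu_2)\le M$,
\[\W_1(\nu_1,\nu_2)\le C\delta(T,M)+S_T(\nu_1,\nu_2).\]
\end{theorem}

Only one of the two measures is constrained, so the error term is $O(1/T)$ for any fixed limiting measure. The function $\delta(T,M)$ is optimal throughout the range $T,M\ge1$.

\begin{theorem}\label{thm:optimal}
Let $\Gamma=\SL_2(\Z)$. For all $T,M\ge1$, there exist admissible probability measures $\nu_1,\nu_2$ with $\MM(\nu_1),\MM(\nu_2)\le M$ such that
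\[S_T(\nu_1,\nu_2)=0\qquad\text{and}\qquad\W_1(\nu_1,\nu_2)\gg\delta(T,M),\]
with an absolute implied constant.
\end{theorem}

Letting $M\to\infty$ shows that the literal analogue of \eqref{eqn:torus} is false: two measures can have the same Weyl sums up to $T$ and be arbitrarily far apart. An inequality that is uniform in both measures must therefore have a smooth cut-off. However, the weight can decay far faster than a Gaussian.

\begin{theorem}\label{thm:weight}
Let $w_T(t)\coloneqq1$ for $|t|\le T$ and $w_T(t)\coloneqq\exp(-e^{\pi(|t|-T)})$ for $|t|>T$. There is an absolute constant $C$ such that for every lattice $\Gamma$, all admissible probability measures $\nu_1,\nu_2$, and all $T\ge1$,
\[\W_1(\nu_1,\nu_2)\le\frac CT+\left(\int\frac{w_T(t)}{\frac14+t^2}\,dm_{\nu_1-\nu_2}(t)\right)^{1/2}.\]
If $\pi$ is replaced by any larger number in the definition of $w_T$, then this fails on the modular surface for every choice of $C$ and $T$.
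\end{theorem}

Since $w_T(t)\le e^{1-t^2/T^2}$, this contains Theorem \ref{thm:Humphries}.

The upper bounds rest on two facts. First, there are nonnegative kernels at scale $1/T$ whose transforms decay like $w_T$. Second, the low frequencies of a \emph{positive} measure control all of its frequencies, uniformly in $\Gamma$. The lower bound comes from a wave packet in the cusp, designed so that the two parts of the constant term of the Eisenstein series cancel for all $|t|\le T$.

\subsection{Arithmetic Applications}

In this subsection $\Gamma=\SL_2(\Z)$.

\subsubsection{Heegner Points and Closed Geodesics}

Let $D$ be a fundamental discriminant. If $D<0$, let $\nu_D$ be the uniform probability measure on the Heegner points of discriminant $D$. If $D>0$, let $\nu_D$ be normalised arc length on the closed geodesics of discriminant $D$. Duke \cite{Duk88} showed that $\nu_D\to\nu$ as $|D|\to\infty$. Humphries \cite[Theorem 1.17]{Hum25} obtained $\W_1(\nu_D,\nu)\ll_\e|D|^{-1/12+\e}$, with $\frac14$ in place of $\frac1{12}$ under the generalised Lindel\"of hypothesis. We prove the same bounds for $\W_2$, where the conditional one is optimal.

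\begin{theorem}\label{thm:Duke}
We have $\W_2(\nu_D,\nu)\ll_\e|D|^{-1/12+\e}$, and $\W_p(\nu_D,\nu)\gg|D|^{-1/(2p)}$ for every $p\ge1$. Under the generalised Lindel\"of hypothesis, $\W_p(\nu_D,\nu)=|D|^{-1/(2p)+o(1)}$ for every fixed $p\ge2$.
\end{theorem}

For large $p$, the Lindel\"of hypothesis can be replaced by the following statement:
\begin{equation}\label{eqn:ZF}
\text{$\zeta(s)$ and all Dirichlet $L$-functions have no zeros with $\Re(s)>\tfrac78$.}
\end{equation}
This is part of the main theorem of the recent preprint \cite{OAI26}. We use it only in the next result.

\begin{theorem}\label{thm:Dukesharp}
Given \eqref{eqn:ZF}, we have for every fixed $p\ge10$ that
\[\W_p(\nu_D,\nu)=|D|^{-\frac1{2p}+o(1)}\]
as $|D|\to\infty$, and for $2\le p\le10$ that $\W_p(\nu_D,\nu)\ll_\e|D|^{-\frac{p+2}{24p}+\e}$.
\end{theorem}

\begin{remark}
We do not improve the exponent $\frac1{12}$ for $\W_1$. By Waldspurger's formula, doing so would beat the Weyl bound for $L(\frac12,f\otimes\chi_D)$, for all $D$ and each fixed Hecke--Maa\ss{} cusp form $f$ with $L(\frac12,f)\ne0$.
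\end{remark}

\subsubsection{Mass Equidistribution}

For an $L^2$-normalised Hecke--Maa\ss{} cusp form $g$, let $\nu_g\coloneqq|g|^2\mu$. The conditional bound $\W_1(\nu_g,\nu)\ll_\e t_g^{-1/2+\e}$ of \cite[Theorem 1.22]{Hum25} also strengthens to an exact rate.

\begin{theorem}\label{thm:QUE}
Under the generalised Lindel\"of hypothesis, $\W_p(\nu_g,\nu)=t_g^{-1/p+o(1)}$ as $t_g\to\infty$, for every fixed $p\ge2$. The lower bound is unconditional.
\end{theorem}

\section{Tools}

We abbreviate $\lambda\coloneqq\frac14+t^2$. Norms and inner products of functions on $X$ are taken with respect to $\nu$.

\subsection{Averaging Operators}

An \emph{averaging operator} $K$ is convolution on $\Hb$ with a radial kernel $k\ge0$ of total mass $2\pi\int_0^\infty k(r)\sinh r\,dr=1$. Its \emph{multiplier} and its \emph{$p$-th displacement} are
\[h(t)\coloneqq2\pi\int_0^\infty k(r)P_{-\frac12+it}(\cosh r)\sinh r\,dr,\qquad d_p(K)\coloneqq\left(2\pi\int_0^\infty r^pk(r)\sinh r\,dr\right)^{1/p}.\]
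The operator $K$ acts on functions and on measures on $X$, and it fixes $\nu$. On $L^2(X)$ it multiplies the spectral coefficients by $h$; this follows from \cite[Chapters 1 and 7]{Iwa02} on approximating $k$ in $L^1$ by smooth compactly supported kernels. We have $|h(t)|\le1$ for $|\Im(t)|\le\frac12$, and $|h(t)|\le h(0)<1$ for real $t$. Moving each point according to the kernel, and applying Minkowski's inequality, gives
\begin{equation}\label{eqn:displacement}
\W_p(\alpha,K\alpha)\le d_p(K),\qquad d_p(KK')\le d_p(K)+d_p(K').
\end{equation}

One example is the heat operator $H_a$ for $a>0$. Its multiplier is $e^{-a\lambda}$ and its kernel is
\begin{equation}\label{eqn:heat}
k_a(r)=\frac{\sqrt2\,e^{-a/4}}{(4\pi a)^{3/2}}\int_r^\infty\frac{ve^{-v^2/(4a)}}{\sqrt{\cosh v-\cosh r}}\,dv.
\end{equation}
Its displacements are finite, and $d_p(H_a)\ll_p\sqrt a$ for $a\le1$. By \cite[Proposition 7.2 and Theorem 7.4]{Iwa02}, the heat kernel on $X$ centred at $z$ has $L^2$-norm $O_{a,\Gamma}(\Ht(z)^{1/2})$. We may thus integrate its spectral expansion, as an $L^2$-valued function of $z$, against any admissible $\sigma$. It follows that $KH_a\sigma$ has a density $u\in L^2(X)$ with respect to $\nu$, and that the spectral measure of $u$ is $|h(t)|^2e^{-2a\lambda}\,dm_\sigma(t)$.

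For $u\in L^2(X)$ of mean zero, put $\|u\|_{-1}\coloneqq\|\Delta^{-1/2}u\|_2$, where $\Delta\ge0$ is the Laplacian. For the density $u$ of $KH_a\sigma$ with $\sigma(X)=0$, we then have
\begin{equation}\label{eqn:Parseval}
\|u\|_{-1}^2=\int\frac{|h(t)|^2e^{-2a\lambda}}{\lambda}\,dm_\sigma(t).
\end{equation}

\begin{lemma}\label{lem:kernel}
There is an absolute constant $c>0$ with the following property. For every $U\ge1$, there is an averaging operator $K_U$ with $d_p(K_U)\ll_p1/U$ for all $p\ge1$, whose multiplier satisfies
\[|h_U(t)|\le\exp\left(-ce^{\pi(|t|-U)}\right)\qquad(t\in\R,\ |t|\ge U).\]
\end{lemma}

\begin{proof}
For $v>0$, let $A_v$ be the averaging operator whose kernel is proportional to $(\cosh v-\cosh r)^{-1/2}$ for $r<v$ and vanishes for $r\ge v$. Mehler's formula $P_{-1/2+it}(\cosh r)=\frac{\sqrt2}\pi\int_0^r(\cosh r-\cosh x)^{-1/2}\cos tx\,dx$ and Fubini's theorem give
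\[\int_0^v\frac{P_{-\frac12+it}(\cosh r)\sinh r}{\sqrt{\cosh v-\cosh r}}\,dr=\sqrt2\,\frac{\sin tv}t.\]
Dividing by the value at $t=\frac i2$, we see that $A_v$ has multiplier $\sin(tv)/(2t\sinh\frac v2)$. This is the classical wave kernel on $\Hb$, and $K_U$ will be a mixture of these operators.

Let $\eta(t)\coloneqq\exp(-t^2-\cosh2\pi t)$ and $\widehat\eta(v)\coloneqq\int_\R\eta(t)e^{itv}\,dt$. Since $\Re(\cosh2\pi t)\ge0$ for $|\Im(t)|\le\frac14$, a contour shift gives $\widehat\eta(v)\ll e^{-|v|/4}$. By convexity, $\cosh2\pi y+\cosh2\pi(x-y)\ge2\cosh\pi x$, and so
\begin{equation}\label{eqn:etaeta}
0\le(\eta*\eta)(x)\ll e^{-x^2/2}\exp(-e^{\pi|x|}).
\end{equation}
Fix an even nonnegative $\phi\in C_c^\infty(-\frac12,\frac12)$ of integral $1$. For $V\ge1$, put $\phi_V(t)\coloneqq V^{-1}\phi(t/V)$ and $\psi\coloneqq\phi_V*\phi_V*\eta*\eta$. Then $\widehat\psi(v)=\widehat\phi(Vv)^2\widehat\eta(v)^2\ge0$. For $v>0$ we have $\sinh(\frac v2)\widehat\eta(v)^2\ll v$, and $\widehat\psi(v)\gg1$ when $Vv$ is small. Hence
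\[J_p\coloneqq\int_0^\infty2v^{p+1}\sinh\left(\tfrac v2\right)\widehat\psi(v)\,dv\asymp_pV^{-p-3}\qquad(p\ge0).\]
Therefore $K\coloneqq J_0^{-1}\int_0^\infty2v\sinh(\frac v2)\widehat\psi(v)A_v\,dv$ is an averaging operator with $d_p(K)^p\le J_p/J_0\ll_pV^{-p}$. Its multiplier is
\[h(t)=\frac1{J_0t}\int_0^\infty v\widehat\psi(v)\sin tv\,dv=-\frac{\pi\psi'(t)}{J_0t}.\]
The function $(\phi_V*\phi_V)'$ is $O(V^{-2})$ and is supported in $[-V,V]$. So \eqref{eqn:etaeta} gives $|h(t)|\le C_0\exp(-e^{\pi(|t|-V)})$ for $|t|\ge V$, with $C_0\ge1$ absolute.

It remains to remove $C_0$. Choose $V_0$ with $e^{\pi V_0}=1+\log C_0$. If $U\ge V_0+1$, take $V=U-V_0$, which gives the claim with $c=1$. Otherwise take $V=1$, and use $|h(t)|\le h(0)<1$ in the range $|t|\le V_0+1$.
\end{proof}

\subsection{The Spectral Measure of a Positive Measure}

The next lemma is in the spirit of majorant principles for Fourier transforms of positive measures \cite[Chapter 7]{Mon94}. Its input is a monotonicity property of the heat kernel, of the kind established in general by Li and Yau \cite{LY86}.

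\begin{lemma}\label{lem:doubling}
For every admissible probability measure $\alpha$ and every $R\ge1$,
\[m_\alpha(\{|t|\le R\})\le16e^2R^3\MM(\alpha)^2.\]
\end{lemma}

\begin{proof}
The finite quantity $\int e^{-a\lambda}\,dm_\alpha$ is the squared $L^2$-norm of the density of $H_{a/2}\alpha$. By the semigroup property, it equals $\mu(X)$ times the integral of the heat kernel of $X$ at time $a$ against $\alpha\otimes\alpha$. By \eqref{eqn:heat}, $a^{3/2}e^{a/4}k_a(r)$ increases with $a$. As $\alpha\ge0$, the function
\[I(a)\coloneqq a^{3/2}\int e^{-at^2}\,dm_\alpha(t)\]
is nondecreasing. We have $8e^{-4t^2}\le\frac12e^{-t^2}$ for $|t|>1$, and $8e^{-4t^2}\le8e$ on the rest of the spectrum. Hence $I(1)\le I(4)\le\frac12I(1)+8e\MM(\alpha)^2$, so that $I(1)\le16e\MM(\alpha)^2$. Finally, $m_\alpha(\{|t|\le R\})\le eR^3I(R^{-2})\le eR^3I(1)$.
\end{proof}

\subsection{Transport Inequalities}

The second bound in the following lemma is due to Peyre \cite{Pey18}. We include the argument of Ledoux \cite{Led17}, which is unaffected by cusps and elliptic points.

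\begin{lemma}\label{lem:Peyre}
Let $u,u'\in L^2(X)$ be probability densities with respect to $\nu$. Then
\[\W_1(u\nu,u'\nu)\le\|u-u'\|_{-1},\qquad\W_2(u\nu,\nu)\le2\|u-1\|_{-1}.\]
\end{lemma}

\begin{proof}
A bounded Lipschitz function $F$ satisfies $\|\Delta^{1/2}F\|_2=\|\nabla F\|_2$, so $|\langle F,u-u'\rangle|\le\|\nabla F\|_2\|u-u'\|_{-1}$. Kantorovich--Rubinstein duality gives the first bound.

For the second, let $F_s(z)\coloneqq\inf_w(F(w)+\rho(z,w)^2/(2s))$ and $F_0\coloneqq F$. This function is Lipschitz in $(s,z)$. The Hopf--Lax formula on $\Hb$ shows that $\partial_sF_s=-\frac12|\nabla F_s|^2$ almost everywhere. Put $u_s\coloneqq(1-s)^2+(1-(1-s)^2)u\ge(1-s)^2$. For almost every $s\in(0,1)$,
\[\frac d{ds}\int_XF_su_s\,d\nu\le2(1-s)\|\nabla F_s\|_2\|u-1\|_{-1}-\frac{(1-s)^2}2\|\nabla F_s\|_2^2\le2\|u-1\|_{-1}^2.\]
Now integrate over $s$ and use the duality formula $\frac12\W_2(u\nu,\nu)^2=\sup_F\int_X(F_1u-F)\,d\nu$.
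\end{proof}

A spectral gap is known to bound $\W_2(u\nu,\nu)^2$ by a multiple of the variance of $u$ \cite{Din15,Liu19}. We need a quadratic bound for $\W_p^p$ with $p>2$. We obtain it by carrying out only the short moves of an optimal coupling, diffusing the remaining mass, and repeating.

\begin{lemma}\label{lem:Wp}
Let $2<p<\infty$ and $0<\lambda_0\le\lambda_\Gamma$. Every probability density $u\in L^2(X)$ satisfies $\W_p(u\nu,\nu)^p\ll_{p,\lambda_0}\|u-1\|_{-1}^2$.
\end{lemma}

\begin{proof}
Put $N\coloneqq\|u-1\|_{-1}^2$, $R\coloneqq(48/\lambda_0)^{1/2}$, and $a\coloneqq4/\lambda_0$. By Lemma \ref{lem:Peyre}, there is a coupling $\omega$ of $u\nu$ and $\nu$ with $\int\rho^2\,d\omega\le4N$. Its restriction to $\{\rho>R\}$ has mass $m\le4N/R^2$. The marginals of this restriction are $v\nu$ and $v'\nu$, where $0\le v\le u$ and $0\le v'\le1$.

Define the probability density $u_1\coloneqq1-v'+H_av$. Using $\omega$ on $\{\rho\le R\}$ and moving $v\nu$ by the heat kernel, we get
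\[\W_p(u\nu,u_1\nu)^p\le4R^{p-2}N+d_p(H_a)^pm\ll_{p,\lambda_0}N.\]
Since $0\le H_av\le H_au$,
\[\|H_av\|_2^2\le\langle H_av,H_au\rangle\le m+\tfrac12\|H_av\|_2^2+\tfrac12\|H_a(u-1)\|_2^2.\]
Moreover $\|H_a(u-1)\|_2^2\le N/a$, because $\lambda e^{-2a\lambda}\le1/a$, and $\|v'\|_2^2\le m$. As $H_av$ and $v'$ are nonnegative,
\[\|u_1-1\|_2^2\le\|H_av\|_2^2+\|v'\|_2^2\le3m+\frac Na\le\frac{\lambda_0N}2.\]
Thus $\|u_1-1\|_{-1}^2\le N/2$. Iteration produces densities $u_n$ with $u_n\to1$ in $L^2(X)$ and $\W_p(u_n\nu,u_{n+1}\nu)\ll_{p,\lambda_0}(2^{-n}N)^{1/p}$. The triangle inequality and the lower semicontinuity of $\W_p$ under weak convergence finish the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:Haar}, \ref{thm:general}, \ref{thm:optimal}, and \ref{thm:weight}}

\subsection{Upper Bounds}

Theorems \ref{thm:Haar} and \ref{thm:general} both follow from one smoothing statement.

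\begin{proposition}\label{prop:main}
Let $A,T,M\ge1$, and put $\delta\coloneqq\delta(T,M)$ and $\delta_0\coloneqq\min\{1,\delta\}$. There is an averaging operator $K$, with $d_p(K)\ll_{A,p}\delta$ for all $p\ge1$, such that the following holds for every $\Gamma$. If $\nu_1,\nu_2$ are admissible probability measures and $\MM(\nu_2)\le M$, then $K\nu_j=u_j\nu$ with $u_j\in L^2(X)$, and
\[\|u_1-u_2\|_{-1}^2\le S_T(\nu_1,\nu_2)^2+\delta_0^{2A}.\]
\end{proposition}

\begin{proof}
Let $\kappa\coloneqq e^{\pi T}/\log(eM)$, so that $\delta=1/\log(1+\kappa)$. With $B$ a large constant depending only on $A$, set
\[U\coloneqq\max\left\{1,\frac{\log\kappa}{2\pi}\right\}\le T,\qquad n\coloneqq\left\lceil B\left(1+\frac1\kappa\right)\right\rceil,\qquad K\coloneqq K_U^nH_{\delta_0^2}.\]
By \eqref{eqn:displacement} and Lemma \ref{lem:kernel}, $d_p(K)\ll_pn/U+\delta_0$. This is $O_B(\delta)$, as one sees by separating the cases $\kappa\le1$ and $\kappa>1$.

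Let $Q\coloneqq(1+\kappa)^{1/2}\log(eM)$. It is at least as large as each of $e^{\pi T/2}$, $\log(eM)$, and $1/\delta_0$. In particular,
\begin{equation}\label{eqn:Q}
\max\{T,M,\delta_0^{-1}\}\le e^Q.
\end{equation}
Since $e^{\pi U}\le e^\pi(1+\kappa)^{1/2}$, we have $ne^{\pi(T-U)}\ge e^{-\pi}BQ$. The multiplier $h$ of $K$ therefore satisfies $|h(t)|^2\le\exp(-c_1BQe^{\pi(|t|-T)})$ for $|t|\ge T$, where $c_1>0$ is absolute.

Write $\sigma\coloneqq\nu_1-\nu_2$ and $x\coloneqq m_\sigma(\{|t|\le1\})$. Minkowski's inequality gives $\MM(\nu_1)\le M+\sqrt x$. As $m_\sigma\le2m_{\nu_1}+2m_{\nu_2}$, Lemma \ref{lem:doubling} gives $m_\sigma(\{|t|\le R\})\ll R^3(M^2+x)$ for $R\ge1$. Provided that $c_1B\ge1$, it follows that
\[\int_{|t|>T}\frac{|h|^2}\lambda\,dm_\sigma\ll(M^2+x)\sum_{j\ge0}(T+j)\exp(-c_1BQe^{\pi j})\ll(M^2+x)Te^{-c_1BQ},\]
with absolute implied constants. By \eqref{eqn:Q}, we can choose $B$ so that
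\[\int_{|t|>T}\frac{|h|^2}\lambda\,dm_\sigma\le\frac{\delta_0^{2A}}{2M^2}(M^2+x)\le\delta_0^{2A}+\frac{\delta_0^2x}2.\]
On the other hand, $|h|^2\le e^{-2\delta_0^2\lambda}$ on the whole spectrum, and $(1-e^{-2\delta_0^2\lambda})/\lambda\ge\delta_0^2/2$ for $0<\lambda\le\frac54$. Hence
\[\int_{|t|\le T}\frac{|h|^2}\lambda\,dm_\sigma\le S_T(\nu_1,\nu_2)^2-\frac{\delta_0^2x}2.\]
Add the last two estimates and apply \eqref{eqn:Parseval}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Take $A=1$ in Proposition \ref{prop:main}. By \eqref{eqn:displacement} and Lemma \ref{lem:Peyre},
\[\W_1(\nu_1,\nu_2)\le2d_1(K)+\|u_1-u_2\|_{-1}\le C\delta(T,M)+S_T(\nu_1,\nu_2).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Haar}]
We have $\MM(\nu)=1$ and $\delta(T,1)\le1/T$, so the bound for $\W_1$ is a case of Theorem \ref{thm:general}. For $p\ge2$, apply Proposition \ref{prop:main} with $\nu_2=\nu$, $M=1$, and $A=p/2$. As $K\nu=\nu$, this yields
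\[\W_p(\nu_1,u_1\nu)\ll_p\frac1T,\qquad\|u_1-1\|_{-1}^2\le S_T(\nu_1,\nu)^2+T^{-p}.\]
Now Lemma \ref{lem:Peyre} gives \eqref{eqn:Haar12}, and Lemma \ref{lem:Wp} gives \eqref{eqn:Haarp}.

Suppose that $X$ is noncompact. Since $\log\Ht$ is $1$-Lipschitz, every probability measure $\alpha$ satisfies
\begin{equation}\label{eqn:lower}
\W_p(\alpha,\nu)^p\ge\nu(\Ht>eY)-\alpha(\Ht>Y),
\end{equation}
and $\nu(\Ht>Y)\asymp_\Gamma1/Y$ for large $Y$. Let $\nu_1=u\nu$ be $\nu$ conditioned on $\{\Ht\le Y\}$. Then $\W_p(\nu_1,\nu)\gg_\Gamma Y^{-1/p}$, whereas $S_T(\nu_1,\nu)\le\lambda_\Gamma^{-1/2}\|u-1\|_2\ll_\Gamma Y^{-1/2}$ for all $T$. Letting $T\to\infty$ and then $Y\to\infty$ shows that the exponent $2/p$ cannot be increased.
\end{proof}

\subsection{Lower Bounds}

In this subsection $\Gamma=\SL_2(\Z)$. We give two constructions. The first accounts for the term $1/T$.

\begin{lemma}\label{lem:holes}
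For every $T\ge1$, there is a bounded probability density $u$ with $S_T(u\nu,\nu)=0$ and $\W_1(u\nu,\nu)\gg1/T$.
\end{lemma}

\begin{proof}
Take $\BB$ to consist of real functions, and let $N\ll T^2$ be the number of $f\in\BB$ with $|t_f|\le T$. Choose $n\coloneqq N+\lceil T^2\rceil$ disjoint balls $B_j$ of radius $\asymp1/T$ in $\{0<x<\frac12,\ 1<y<2\}$. Let $B_j'$ be the image of $B_j$ under $z\mapsto-\overline z$. For $a\in[-1,1]^n$, the function $u\coloneqq1+\sum_ja_j(1_{B_j}-1_{B_j'})$ is a probability density. As $u-1$ is odd, it is orthogonal to the Eisenstein series.

Orthogonality to our $N$ cusp forms cuts out a nonempty polytope in $[-1,1]^n$. At a vertex of this polytope, at most $N$ coordinates lie in $(-1,1)$. The corresponding $u$ vanishes on at least $T^2$ of the balls $B_j,B_j'$. Let $F$ be the distance to the complement of the union of those balls. Then $F$ is $1$-Lipschitz, $\int Fu\,d\nu=0$, and $\int F\,d\nu\gg T^2\cdot T^{-3}$.
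\end{proof}

For the second construction, let $R,T\ge1$ and put
\[\theta(t)\coloneqq R\arsinh\frac{\sinh\pi t}{\cosh\pi T},\qquad\text{so that}\qquad\theta'(t)=\frac{\pi R\cosh\pi t}{\sqrt{\sinh^2\pi T+\cosh^2\pi t}}.\]
For real $t$, we have
\begin{equation}\label{eqn:theta}
\theta'(t)\asymp R\min\{1,e^{\pi(|t|-T)}\},\qquad|\theta''(t)|\le\pi\theta'(t).
\end{equation}

\begin{lemma}\label{lem:packet}
There is an absolute constant $A_0\ge1$ with the following property. Suppose that $\tau=0$ or $\tau\ge1$, and that $A\coloneqq\frac12\theta'(\tau)$ satisfies $A\ge A_0\log^2(3+\tau)$. Then there are admissible probability measures $\nu_1,\nu_2$ with $\MM(\nu_j)\ll e^{2R}$ and $S_T(\nu_1,\nu_2)=0$ such that
\[\W_1(\nu_1,\nu_2)\gg\begin{cases}A&\text{if }\tau=0,\\1/\tau&\text{if }\tau\ge1.\end{cases}\]
\end{lemma}

\begin{proof}
The constant term of $E(z,s)$ is $y^s+\varphi(s)y^{1-s}$, where
\[\varphi(s)=\pi^{2s-1}\frac{\Gamma(1-s)\zeta(2-2s)}{\Gamma(s)\zeta(2s)}.\]
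Define a holomorphic function on $-1<\Re(s)<1$ by
\[Z(s)\coloneqq\frac{1-2s}{1-s}\,\zeta(2-2s)\,\pi^s\left(\frac{\Gamma(2-s)}{\Gamma(1+s)}\right)^{1/2},\]
where the square root is positive for real $s$. A direct calculation shows that
\begin{equation}\label{eqn:Z}
Z(s)+\varphi(s)Z(1-s)=0\qquad(\Re(s)=\tfrac12).
\end{equation}
By Stirling's formula, $|Z(it)|\asymp(1+|t|)^{1/2}$ and $Z^{(j)}(it)\ll|Z(it)|\log^j(3+|t|)$ for $j\le2$. Also $Z(s),Z'(s)\ll1+|s|$ for $0\le\Re(s)\le\frac12$.

Using the principal branch, put
\[\Phi(s)\coloneqq R\arcsin\frac{\sin\pi s}{\cosh\pi T}.\]
For $0\le\Re(s)<\frac12$, the argument of $\arcsin$ lies in the closed right half-plane and avoids $[1,\infty)$, and its imaginary part has the sign of $\Im(s)$. Thus $\Phi$ is holomorphic there, extends continuously to $\Re(s)=\frac12$, and satisfies $0\le\Re(\Phi)\le\pi R/2$. On the left edge of the strip, $\Phi(it)=i\theta(t)$. On the right edge, $\Phi(\frac12+it)=R\arcsin(\cosh\pi t/\cosh\pi T)$ is an even function of $t$ for $|t|\le T$, and for all $t\ne\pm T$,
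\begin{equation}\label{eqn:Phiprime}
\left|\frac d{dt}\Phi\left(\tfrac12+it\right)\right|=\frac{\pi R|\sinh\pi t|}{|\sinh\pi(T+t)\sinh\pi(T-t)|^{1/2}}\ll R\left(1+\big||t|-T\big|^{-1/2}\right).
\end{equation}
Our wave packet is
\[g(r)\coloneqq\frac1{2\pi}\int_\R\Psi(it)e^{-itr}\,dt,\qquad\Psi(s)\coloneqq\frac{Z(s)}{|Z(i\tau)|}\exp\left(\Phi(s)+A\left(s-\tfrac12-i\tau\right)^2-\tfrac A4\right).\]

\emph{Step 1: the size of $g$.} We have $\Psi(i\tau+ix)=e^{iAx}q(x)$, where
\[q(x)\coloneqq\frac{Z(i\tau+ix)}{|Z(i\tau)|}e^{i(\theta(\tau+x)-2Ax)}e^{-Ax^2}.\]
By \eqref{eqn:theta}, $|\theta''(\tau+x)|\le2\pi Ae^{\pi|x|}$, and hence $|\theta'(\tau+x)-2A|\le2\pi A|x|e^{\pi|x|}$. Since $\log(3+\tau)\le\sqrt A$, it follows that $q^{(j)}(x)\ll A^{j/2}e^{-Ax^2/2}$ for $j\le2$. Integrating by parts twice gives $g(r)\ll A^{-1/2}(1+(r-A)^2/A)^{-1}$. Thus
\begin{equation}\label{eqn:gsize}
\int_\R|g(r)|\,dr\ll1,\qquad\int_{-\infty}^{A/2}|g(r)|\,dr\ll A^{-1/2}.
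\end{equation}
Moving the contour to $\Re(s)=\frac12$ shows that $e^{r/2}g(r)=\frac1{2\pi}\int_\R G(t)e^{-itr}\,dt$, where $G(t)\coloneqq\Psi(\frac12+it)$. The H\"older and Hausdorff--Young inequalities, together with \eqref{eqn:Phiprime} and $\log^2(3+\tau)\le A\le\pi R/2$, give
\begin{equation}\label{eqn:gweighted}
\int_\R e^{r/2}|g(r)|\,dr\ll\|G\|_{L^{3/2}(\R)}+\|G'\|_{L^{3/2}(\R)}\ll(1+\tau)Re^{\pi R/2}\ll e^{2R}.
\end{equation}

\emph{Step 2: the measures.} Let $\psi\coloneqq g+\overline g$. Let $\sigma_0$ be the image in $X$ of the measure $\psi(r)\,dx\,dr$ on $[0,1]\times\R$ under $(x,r)\mapsto x+ie^r$, and put $\sigma\coloneqq\sigma_0-\sigma_0(X)\nu$.

If $y\le1\le Y$ and $\Ht(x+iy)>Y$, then $cx$ is within $(y/Y)^{1/2}$ of an integer for some integer $1\le c\le(yY)^{-1/2}$. Such $x\in[0,1]$ form a set of measure at most $2/Y$. Hence $\int_0^1\Ht(x+iy)^{1/2}\,dx\ll1+y^{1/2}$ for all $y>0$. By \eqref{eqn:gsize} and \eqref{eqn:gweighted}, we obtain $|\sigma|(X)\ll1$ and $\int\Ht^{1/2}\,d|\sigma|\ll e^{2R}$.

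Let $\sigma=\sigma_+-\sigma_-$ be the Jordan decomposition. For a small absolute constant $c_0>0$, define
\[\nu_1\coloneqq c_0\sigma_++(1-c_0\sigma_+(X))\nu,\qquad\nu_2\coloneqq c_0\sigma_-+(1-c_0\sigma_-(X))\nu.\]
These are admissible probability measures with $\MM(\nu_j)\ll e^{2R}$ and $\nu_1-\nu_2=c_0\sigma$.

\emph{Step 3: the Weyl sums.} Every $f\in\BB$ is cuspidal, so $\int f\,d\sigma=0$. By Fourier inversion, for $0\le\Re(s)\le\frac12$,
\[\widetilde\psi(s)\coloneqq\int_\R\psi(r)e^{sr}\,dr=\frac{Z(s)}{|Z(i\tau)|}e^{\Phi(s)-A/4}\left(e^{A(s-\frac12-i\tau)^2}+e^{A(s-\frac12+i\tau)^2}\right).\]
For $s=\frac12+it$ with $|t|\le T$, the factor multiplying $Z(s)$ is invariant under $s\mapsto1-s$. Therefore \eqref{eqn:Z} gives
\[\int_XE(z,s)\,d\sigma(z)=\widetilde\psi(s)+\varphi(s)\widetilde\psi(1-s)=0.\]
This proves that $S_T(\nu_1,\nu_2)=0$.

\emph{Step 4: the distance.} The function $\log\Ht$ is $1$-Lipschitz and equals $r$ at $x+ie^r$ whenever $r\ge0$. If $\tau=0$, then $|\sigma_0(X)|=|\widetilde\psi(0)|=2$. Take $F\coloneqq\min\{\max\{\log\Ht,0\},A/2\}$. By \eqref{eqn:gsize},
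\[\int_XF\,d\sigma=\frac A2\left(\widetilde\psi(0)+O(A^{-1/2})\right)+O(1).\]
If $\tau\ge1$, then $|\widetilde\psi(i\tau)|\ge1-e^{-4A}$ and $\sigma_0(X)=\widetilde\psi(0)\ll e^{-A}$. Take $F\coloneqq\tau^{-1}\Ht^{i\tau}$, whose real and imaginary parts are $1$-Lipschitz. By \eqref{eqn:gsize},
\[\int_XF\,d\sigma=\frac1\tau\left(\widetilde\psi(i\tau)+O(A^{-1/2})\right).\]
In both cases the claimed lower bound follows once $A_0$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
Let $\kappa\coloneqq e^{\pi T}/\log(eM)$, and let $C_1$ be a large absolute constant, to be chosen last. If $\log(eM)\le C_1e^T$, then $\delta(T,M)\ll1/T$. In this case Lemma \ref{lem:holes} suffices, since both of its measures have $\MM=1$.

Now suppose that $\log(eM)>C_1e^T$, and put $R\coloneqq\frac13\log M$. For large $C_1$, the measures of Lemma \ref{lem:packet} satisfy $\MM(\nu_j)\le M$. By \eqref{eqn:theta},
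\[A\asymp\min\{\log(eM),e^{\pi\tau}/\kappa\}.\]
If $\kappa$ is below a sufficiently small absolute constant, take $\tau=0$. Then $A\asymp1/\kappa\asymp\delta(T,M)$ is large, and Lemma \ref{lem:packet} gives the result.

Otherwise take $\tau\coloneqq C_2+\log(1+\kappa)$ with $C_2$ a large absolute constant, so that $1/\tau\asymp\delta(T,M)$. We have $e^{\pi\tau}/\kappa\ge e^{2\tau}$ and $\tau\le C_2+1+\pi T$. Choosing first $C_2$ and then $C_1$ large enough ensures that $A\ge A_0\log^2(3+\tau)$, and Lemma \ref{lem:packet} applies again.
\end{proof}

\subsection{The Optimal Weight}

\begin{proof}[Proof of Theorem \ref{thm:weight}]
Let $K\coloneqq K_T^nH_{1/T^2}$, where $n\coloneqq\lceil1/(2c)\rceil$ and $c$ is as in Lemma \ref{lem:kernel}. Then $d_1(K)\ll1/T$, and the multiplier of $K$ satisfies $|h|^2\le w_T$. The inequality follows from \eqref{eqn:displacement}, \eqref{eqn:Parseval}, and Lemma \ref{lem:Peyre}.

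Now fix $T$ and $\beta>\beta'>\pi$. Apply Theorem \ref{thm:optimal} with a large cut-off $N\ge T$ and with $\log(eM)=e^{\beta'N}$. The resulting measures satisfy $\W_1(\nu_1,\nu_2)\gg e^{(\beta'-\pi)N}$, which tends to infinity with $N$. Their Weyl sums agree for $|t|\le N$. By Lemma \ref{lem:doubling}, the weighted integral with $\beta$ in place of $\pi$ is therefore
\[\ll M^2\sum_{j\ge0}(N+j)\exp\left(-e^{\beta(N+j-T)}\right),\]
which tends to zero.
\end{proof}

\section{Arithmetic Applications}

From now on $\Gamma=\SL_2(\Z)$, so that $\Ht\ge\sqrt3/2$ and $\nu(\Ht>Y)=3/(\pi Y)$ for $Y\ge1$.

\subsection{Proofs of Theorems \ref{thm:Duke} and \ref{thm:QUE}}

We take the bounds for the Weyl sums from \cite{Hum25}. They come from the formul\ae{} of Waldspurger and Watson--Ichino and, in the unconditional case, from cubic moment bounds that go back to Conrey and Iwaniec \cite{CI00}. They are proved there for the Gaussian-weighted integral in Theorem \ref{thm:Humphries}, which is at least $S_T^2/e$.

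\begin{lemma}[{\cite[Section 4]{Hum25}}]\label{lem:Weylsums}
For $T=|D|^{1/12}$, we have $S_T(\nu_D,\nu)\ll_\e|D|^{-1/12+\e}$. Under the generalised Lindel\"of hypothesis, $S_T(\nu_D,\nu)\ll_\e|D|^{-1/4+\e}$ for $T=|D|^{1/4}$, and $S_T(\nu_g,\nu)\ll_\e t_g^{-1/2+\e}$ for $T=t_g^{1/2}$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:Duke} and \ref{thm:QUE}]
The measures $\nu_D$ and $\nu_g$ are admissible, so the upper bounds follow from Theorem \ref{thm:Haar} and Lemma \ref{lem:Weylsums}.

For the lower bounds we use \eqref{eqn:lower}. The point or semicircle attached to a form $ax^2+bxy+cy^2$ of discriminant $D$ has imaginary part at most $\sqrt{|D|}/(2|a|)$. So $\Ht\le\sqrt{|D|}$ on the support of $\nu_D$, and we take $Y=\sqrt{|D|}$.

In the expansion $g(z)=\sqrt y\sum_{n\ne0}a_nK_{it_g}(2\pi|n|y)e^{2\pi inx}$, we have $|a_n|^2\ll(t_g+|n|)e^{\pi t_g}$ by \cite[Theorem 3.2]{Iwa02}. The Bessel function satisfies $|K_{it_g}(x)|\le K_0(x)\ll e^{-x}$ for $x\ge1$. Hence $\nu_g(\Ht>t_g)\ll e^{-t_g}$, and we take $Y=t_g$.
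\end{proof}

\subsection{Proof of Theorem \ref{thm:Dukesharp}}

We show that a coupling that is optimal for $\W_2$ also achieves the claimed bounds for $\W_p$. Fix $0<\e<\frac1{24}$, on which implied constants may depend, and put
\[\ell\coloneqq|D|^{-\frac1{24}+\e}.\]
The role of \eqref{eqn:ZF} is to control the mass of $\nu_D$ high in the cusp.

\begin{lemma}\label{lem:cusp}
Given \eqref{eqn:ZF}, we have for $Y\ge3$ that
\[\frac{\nu_D(\Ht>Y)}{\nu(\Ht>Y)}=1+O\left(\ell+|D|^\e\left(\frac Y{\sqrt{|D|}}\right)^{1/10}\right).\]
\end{lemma}

\begin{proof}
The classical formul\ae{} of Dirichlet and Hecke (see \cite[Theorem 3]{DIT16}) and the class number formula give
\[\int_XE(z,s)\,d\nu_D(z)=G_{\sgn(D)}(s)\,|D|^{\frac{s-1}2}\frac{\zeta(s)L(s,\chi_D)}{\zeta(2s)L(1,\chi_D)},\qquad G_-(s)\coloneqq\frac\pi{2^s},\quad G_+(s)\coloneqq\frac{\Gamma(\frac s2)^2}{2\Gamma(s)}.\]
The residue at $s=1$ is $3/\pi$. By \eqref{eqn:ZF} and Littlewood's argument with the Borel--Carath\'eodory and three circles theorems (see \cite[Theorem 14.2]{Tit86}), we have $\zeta(s)L(s,\chi_D)\ll_{\e'}|Ds|^{\e'}$ on $\Re(s)=\frac9{10}$ for every $\e'>0$. With Siegel's bound for $L(1,\chi_D)$, the integral above is $O_{\e'}(|D|^{-1/20}|Ds|^{\e'})$ on this line.

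Let $\psi$ be a smooth majorant or minorant of $1_{(1,\infty)}$ that agrees with it outside $[e^{-\ell},e^\ell]$ and satisfies $\psi^{(j)}\ll_j\ell^{-j}$. Its transform $\psi^*(s)\coloneqq\int_0^\infty\psi(y)y^{-s-1}\,dy$ satisfies $\psi^*(1)=1+O(\ell)$, and $\psi^*(s)\ll_j|s|^{-1}(1+\ell|s|)^{-j}$ for $\frac9{10}\le\Re(s)\le2$. At most one coset $\gamma\in\Gamma_\infty\backslash\Gamma$ has $\Im(\gamma z)>1$, so
\[\psi\left(\frac{\Ht(z)}Y\right)=\frac1{2\pi i}\int_{(2)}\psi^*(s)Y^{-s}E(z,s)\,ds.\]
Integrate against $\nu_D$ and move the contour to $\Re(s)=\frac9{10}$. The pole contributes $\frac3{\pi Y}(1+O(\ell))$, and the new integral is $O(Y^{-9/10}|D|^{-1/20+\e})$.
\end{proof}

Let $\omega$ be a $\W_2$-optimal coupling of $\nu$ and $\nu_D$. By Theorem \ref{thm:Duke},
\begin{equation}\label{eqn:cost}
\int\rho^2\,d\omega\ll\ell^4.
\end{equation}
By cyclical monotonicity \cite[Theorem 5.10]{Vil09}, any $(w,z),(w',z')\in\supp\omega$ satisfy
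\begin{equation}\label{eqn:monotone}
\rho(w,z)^2+\rho(w',z')^2\le\rho(w,z')^2+\rho(w',z)^2.
\end{equation}
We now bound each individual displacement. The first step, in which one long move forces many others, follows the idea of Bouchitt\'e, Jimenez, and Rajesh \cite{BJR07}.

\begin{lemma}\label{lem:pointwise}
Given \eqref{eqn:ZF}, every $(w,z)\in\supp\omega$ satisfies
\[\min\{1,\rho(w,z)\}\ll\ell+|D|^\e\left(\frac{\Ht(w)}{\sqrt{|D|}}\right)^{1/10}.\]
\end{lemma}

\begin{proof}
Put $d\coloneqq\rho(w,z)$, $b\coloneqq\min\{1,d\}$, and $y\coloneqq\Ht(w)$. We may assume that $b\ge C\ell$ for a large constant $C$.

\emph{Step 1: $w$ is high in the cusp.} Let $w_0$ be the point at distance $b/2$ from $w$ on a shortest path to $z$. Suppose that $(w',z')\in\supp\omega$ and $\rho(w',w_0)\le b/10$, and put $d'\coloneqq\rho(w',z')$. By \eqref{eqn:monotone},
\[d^2+d'^2\le\left(d'+\tfrac35b\right)^2+\left(d-\tfrac25b\right)^2,\]
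which forces $d'\ge b/5$. The ball of radius $b/10$ about $w_0$ has $\nu$-measure $\gg b\min\{b,1/y\}$. So \eqref{eqn:cost} gives $b^3\min\{b,1/y\}\ll\ell^4\le C^{-4}b^4$. For large $C$, this implies $by\gg C^4$.

Write $r\coloneqq\log y$. If $C$ is large enough, then
\begin{equation}\label{eqn:thin}
e^{-v}\le\tfrac18\max\{b,|v-r|\}\qquad\text{for all }v\ge-1.
\end{equation}
Indeed, for $v\ge r-1$ we have $e^{-v}\le e/y\le b/8$. For $-1\le v\le r-1$, the inequality $e^{-v}\le\frac18(r-v)$ holds at both endpoints, and hence throughout by convexity.

\emph{Step 2: the coupling nearly preserves the order of heights.} Take any two points of $X$, with logarithmic heights $v,v'$. They have representatives with imaginary parts $e^v,e^{v'}$ whose real parts differ by at most $\frac12$. Their distance $\rho$ thus satisfies $\cosh\rho\le\cosh(v-v')+\frac18e^{-v-v'}$. Since $x\mapsto\cosh\sqrt x$ has derivative at least $\frac12$,
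\begin{equation}\label{eqn:vertical}
(v-v')^2\le\rho^2\le(v-v')^2+e^{-v-v'}.
\end{equation}
Let $q\coloneqq\log\Ht(z)$. Applied to $w$ and $z$, the bounds \eqref{eqn:thin} and \eqref{eqn:vertical} give $|q-r|\ge\frac34b$. Let $\xi\coloneqq\sgn(q-r)$. We claim that every $(w',z')\in\supp\omega$, with logarithmic heights $(r',q')$, satisfies
\begin{equation}\label{eqn:order}
\xi(r'-r)\ge\tfrac b4\quad\Longrightarrow\quad\xi(q'-r)>\tfrac b2.
\end{equation}
Suppose not. Then $P\coloneqq\xi(r'-r)\ge b/4$ and
\[P'\coloneqq\xi(q-q')\ge|q-r|-\tfrac b2\ge\tfrac13|q-r|\ge\tfrac b4.\]
In particular, $|q'-r|\le|q-r|+P'\le4P'$. By \eqref{eqn:thin}, both $e^{-r}$ and $e^{-r'}$ are at most $P/2$, and both $e^{-q}$ and $e^{-q'}$ are at most $P'/2$. But then \eqref{eqn:monotone} and \eqref{eqn:vertical} give
\[2PP'=(r-q)^2+(r'-q')^2-(r-q')^2-(r'-q)^2\le e^{-r-q'}+e^{-r'-q}\le\tfrac12PP',\]
a contradiction.

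\emph{Step 3: comparison of masses.} Let $Y\coloneqq ye^{\xi b/2}$, which is at least $3$ for large $C$. If $\xi=1$, then \eqref{eqn:order} gives
\[\nu_D(\Ht>Y)\ge\nu(\Ht\ge ye^{b/4})=e^{b/4}\nu(\Ht>Y).\]
If $\xi=-1$, it gives
\[\nu_D(\Ht>Y)\le\nu(\Ht>ye^{-b/4})=e^{-b/4}\nu(\Ht>Y).\]
In either case, Lemma \ref{lem:cusp} yields the desired bound for $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Dukesharp}]
Let $b\coloneqq\min\{1,\rho\}$. We split according to which term dominates in Lemma \ref{lem:pointwise} and use \eqref{eqn:cost}. This gives
\[\int b^{10}\,d\omega\ll\ell^8\int\rho^2\,d\omega+|D|^{10\e}\int_X\min\left\{1,\frac{\Ht(w)}{\sqrt{|D|}}\right\}d\nu(w)\ll|D|^{-\frac12+12\e}.\]
On $\supp\omega$ we have $\Ht(z)\le\sqrt{|D|}$, so $\rho(w,z)\ll\log(|D|\Ht(w))$ by \eqref{eqn:vertical}. The pairs with $\Ht(w)>|D|$ therefore contribute $O_p(|D|^{-1}\log^p|D|)$ to $\int\rho^p\,d\omega$. The remaining pairs satisfy $\rho\ll b\log|D|$. Hence for $p\ge10$,
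\[\W_p(\nu_D,\nu)^p\le\int\rho^p\,d\omega\ll_p|D|^{-\frac12+13\e}.\]
The matching lower bound is in Theorem \ref{thm:Duke}. For $2\le p\le10$, H\"older's inequality between \eqref{eqn:cost} and the case $p=10$ gives $\int\rho^p\,d\omega\ll|D|^{-\frac{p+2}{24}+13\e}$. As $\e$ was arbitrary, the theorem follows.
\end{proof}

\end{document}
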